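\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem*{conj}{Conjecture}

\title[Wiegold's conjecture in small Lie rank]
{Wiegold's Conjecture for $\PSL(2,q)$ and Other Groups of Small Lie Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product replacement algorithm runs on a graph $\Gamma_k(G)$ formed by the generating $k$-tuples of a finite group $G$. Wiegold's conjecture predicts that this graph is connected when $G$ is simple and $k\ge3$. We prove connectivity for all $k\ge3$ when $G$ is $\PSL(2,q)$, $\PGL(2,q)$ or a small Ree group, with no restriction on $q$, and when $G$ is $\PSL(3,q)$ or $\PSU(3,q)$ and $q$ is sufficiently large. In particular, the conjecture holds for all but finitely many simple groups of Lie rank one.
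\end{abstract}

\maketitle

\section{Introduction}

\subsection{The product replacement graph}
The product replacement algorithm~\cite{CLMNO} samples elements of a finite group $G$. It stores a generating $k$-tuple and repeatedly multiplies a random entry, on the left or on the right, by another entry or its inverse. These operations are the edges of a graph $\Gamma_k(G)$ on the generating $k$-tuples. If one may also permute and invert entries, one gets the \emph{Nielsen moves} and the extended graph $\tilde\Gamma_k(G)$. When $G$ can be generated by fewer than $k$ elements, either both graphs are connected or neither is \cite[Prop.~2.2.1]{P}. Dunwoody~\cite{Du} proved that they are connected if in addition $G$ is solvable.

\subsection{Simple groups}
For a non-abelian finite simple group, the number of components of $\tilde\Gamma_2(G)$ tends to infinity with $|G|$, see~\cite{GS}. One more generator is expected to suffice.

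\begin{conj}[Wiegold]
For every finite simple group $G$ and every $k\ge3$, the graph $\tilde\Gamma_k(G)$ is connected.
\end{conj}

Gilman~\cite{Gi} proved this for $\PSL(2,p)$ with $p$ prime, and Evans~\cite{E} for $\PSL(2,2^m)$ and the Suzuki groups. McCullough and Wanderley~\cite{MW} treated $\PSL(2,3^e)$ with $e$ prime. For larger $k$ more is known. Garion~\cite{Ga} proved connectivity for $\PSL(2,q)$ and $\PGL(2,q)$ when $k\ge4$. Busch, Pengitore, Schillewaert and Van Maldeghem~\cite{BPSV} proved it for the small Ree groups when $k\ge5$. Avni and Garion~\cite{AG} proved it for all simple groups of Lie type once $k$ exceeds a constant depending only on the rank. Recently Hanany~\cite{Han} obtained a weak form of the conjecture, the absence of characteristic quotients, for groups of a fixed Lie type over large prime fields.

\subsection{Results}
We reach the optimal range $k\ge3$ for the following groups.

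\begin{Theorem}\label{A}
Let $q$ be a prime power and let $G=\PSL(2,q)$ or $\PGL(2,q)$. Then $\Gamma_k(G)$ is connected for all $k\ge3$.
\end{Theorem}

\begin{Theorem}\label{B}
Let $G={}^2G_2(q)$, where $q=3^{2m+1}\ge27$. Then $\Gamma_k(G)$ is connected for all $k\ge3$.
\end{Theorem}

\begin{Theorem}\label{C}
There is an absolute constant $q_0$ such that, if $q\ge q_0$ and $G=\PSL(3,q)$ or $\PSU(3,q)$, then $\Gamma_k(G)$ is connected for all $k\ge3$.
\end{Theorem}

Together with Evans' theorem on the Suzuki groups, this proves Wiegold's conjecture for every simple group of Lie rank one, except possibly for finitely many groups $\PSU(3,q)$. We do not compute $q_0$, and the conjecture in general remains open.

As in \cite{E,Ga}, we sort subgroups into structural, subfield and small ones, and aim at a redundant tuple. We then take an extremal subgroup $H$ generated by two entries, and use that a third entry $c$ can be moved over the whole double coset $HcH$. For Theorem~\ref{C} we pass to the algebraic group, as is done in~\cite{AG}, and prove a redundancy theorem for Zariski dense tuples of $\SL(3)$ in every characteristic (Proposition~\ref{dense}). Redundancy theorems of this kind are known in characteristic zero for large $k$ \cite{CDM,CV}, and for compact semisimple Lie groups with $k\ge3$ \cite{X}. We do not use them.

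Section 2 fixes terminology and lists the facts about subgroups that we need. Sections 3, 4 and 5 prove the three theorems in turn.

\section{Preliminaries}

\subsection{Basic elements and pair groups}
Let $k\ge3$, and let $\CC$ be a set of $k$-tuples closed under Nielsen moves, usually a component of $\tilde\Gamma_k(G)$. If $(a,b,c_3,\dots,c_k)\in\CC$, we call $a$ a \emph{basic element}, $b$ a \emph{partner} of $a$, $(a,b)$ a \emph{basic pair}, $H=\langle a,b\rangle$ a \emph{pair group}, and $c_3,\dots,c_k$ the \emph{remaining entries}. We use the following observations freely.

\begin{itemize}
\item A remaining entry $c$ can be replaced by any element of $HcH$. So all elements of $HcH$ are partners of $a$.
\item If $H/H_0$ is a cyclic quotient of $H$, Euclid's algorithm gives a basic pair $(a',b')$ generating $H$ with $b'\in H_0$.
\item If all basic elements have order at most $2$, then any two entries commute.
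\item If $x$, $y$ and $xy$ have order at most $3$, then $\langle x,y\rangle$ is solvable, since the corresponding triangle groups are.
\end{itemize}

\subsection{Spread}
A group $G$ has \emph{spread $2$} if for any $x,y\ne1$ there is $z$ with $\langle x,z\rangle=\langle y,z\rangle=G$. This holds for all non-abelian finite simple groups~\cite{BGK} and for $\PGL(2,q)$ with $q>3$ \cite[\S2.5]{Ga}. In such a group, all generating $k$-tuples with a superfluous entry lie in one component \cite[Lemma 2.8]{E}. Hence in each theorem \emph{it suffices to show that, for every component $\CC$, the group $G$ itself is a pair group}.

\subsection{Subgroups of $\PGL(2)$}
Throughout, $\Omega$ is the algebraic closure of $\F_p$. Let $p$ be odd. A subgroup of $\PGL(2,\Omega)$ is \emph{structural} if it stabilizes a point or a pair of points of $\mathbb P^1(\Omega)$. By Dickson's theorem~\cite{D}, every other finite subgroup is a \emph{subfield} group, that is, conjugate to $\PSL(2,r)$ or $\PGL(2,r)$ with $r\ge5$ a power of $p$, or is \emph{small}, that is, isomorphic to $A_4$, $S_4$ or $A_5$. Isomorphic small subgroups are conjugate.

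\subsection{Subgroups of the Ree groups}\label{ree}
Write $R(q)={}^2G_2(q)$ and let $G=R(q)$ with $q\ge27$. The following facts come from Ward~\cite{W} and Kleidman~\cite{K}.

\begin{enumerate}
\item[(R1)] $G$ is $2$-transitive on $q^3+1$ points. A point stabilizer (Borel subgroup) is $B=U\rtimes C_{q-1}$, and each non-trivial element of the $3$-group $U$ fixes just one point. If $t\in B$ is an involution, the elements of $U$ of order at most $3$ form the elementary abelian group $C_U(t)\times Z(U)$, and $t$ inverts $Z(U)$. No non-trivial element of $Z(U)$ commutes with an involution.
\item[(R2)] An element has order $1,2,3,6$ or $9$, or has a non-trivial power of order prime to $6$. Let $A\neq1$ be a cyclic subgroup of order prime to $6$. Then $T=C_G(A)$ is a maximal torus, and $N=N_G(A)=N_G(T)=T\rtimes\langle w\rangle$. Either $T\cong C_{q-1}$ is the stabilizer of the two fixed points of $A$ and $N$ is dihedral, or $T$ is $C_{q\pm\sqrt{3q}+1}$ or $2^2\times C_{(q+1)/4}$, with $|w|=6$ and $C_T(w)=1$. Tori of equal order are conjugate.
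\item[(R3)] A Sylow $2$-subgroup $S\cong2^3$ is self-centralizing, and $N_G(S)=2^3{:}7{:}3$. The normalizer of a four-group is the normalizer of a torus of order $q+1$.
\item[(R4)] The maximal subgroups are the Borel subgroups, the involution centralizers $2\times\PSL(2,q)$, the normalizers of the tori of orders $q+1$ and $q\pm\sqrt{3q}+1$, and the conjugates of $R(r)$ with $q$ a prime power of $r$, meaning $q=r^\ell$ with $\ell$ prime. Also $R(3)\cong\PSL(2,8){:}3$.
\item[(R5)] $G\le\GL(7,q)$ and $G\cap\GL(7,3)=R(3)$.
\end{enumerate}

Call a subgroup \emph{structural} if it lies in a Borel subgroup, an involution centralizer or a torus normalizer. A subgroup of $R(3)$ either contains a group $2^3{:}7$ or lies in one of $9{:}6$, $7{:}6$, $2\times A_4$. So by (R4) and induction, \emph{a non-structural subgroup is conjugate to $R(r)$ with $r\ge27$, or to a subgroup of $R(3)$ containing $2^3{:}7$}. In particular it contains a Sylow $2$-subgroup of $G$.

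If $q$ is a power of $r$, then $R(r)$ contains the normalizers in $G$ of its Sylow $2$-subgroups. Hence each Sylow $2$-subgroup $S$ lies in exactly one conjugate of $R(r)$, which we denote by $R_S(r)$.

\subsection{Subgroups of $\PGL(3)$}\label{pgl3}
Let $K$ be algebraically closed. A subgroup of $\SL(3,K)$ or $\PGL(3,K)$ is \emph{structural} if it stabilizes a point, a line, a triangle or a conic of $\mathbb P^2(K)$. Every infinite proper closed subgroup of $\SL(3,K)$ is structural. Indeed, if it is irreducible, its identity component is a torus with three distinct weights or a group $\SO(3)$.

By Mitchell~\cite{Mi} and Hartley~\cite{Har} there is an absolute constant $M_0$ with the following property. Every finite non-structural subgroup of $\PGL(3,\Omega)$ of order greater than $M_0$ is conjugate to a group between $\PSL(3,r)$ and $\PGL(3,r)$, or between $\PSU(3,r)$ and $\PGU(3,r)$, for a power $r$ of $p$. We call such a group a \emph{subfield} group of \emph{level} $r$.

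For each $M$, let $Z_M$ be the set of pairs in $\SL(3,K)$ whose image in $\PGL(3,K)$ generates a group that is structural or has order at most $M$. It is the zero set of finitely many integer polynomials independent of $K$. To see this, note that points, lines, conics and products of three linear forms are parametrized by projective schemes over $\mathbb Z$, and that the stabilizer of a degenerate conic or triangle fixes a point or a line.

\section{Proof of Theorem~\ref{A}}

By \cite{Du,E} we may assume that $q\ge5$ is odd. We regard $G$ as a subgroup of $\PGL(2,\Omega)$, fix a component $\CC$, and suppose that $G$ is not a pair group.

\subsection{Step 1: Leaving the structural subgroups}

\begin{lemma}\label{esc2}
Every basic element $a$ of order greater than $2$ has a partner $b$ such that $\langle a,b\rangle$ is not structural.
\end{lemma}

\begin{proof}
If $a$ is unipotent, it stabilizes one point and no pair of points, and some entry moves that point.

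Now let $a$ be diagonal. A structural subgroup containing $a$ consists of upper triangular, of lower triangular, or of monomial matrices. Any two of these three groups meet in the diagonal group. We are done if some entry lies in none of them. Otherwise there are non-diagonal entries $b,c$ lying in different ones, and the partner $bc$ lies in neither of those two. If it lay in the third, an antidiagonal matrix would be a product of an upper and a lower triangular matrix, in some order. But such a product has a non-zero diagonal entry.
\end{proof}

\subsection{Step 2: Eliminating the subfield groups}

\begin{lemma}\label{traces}
Let $r$ be a power of $p$, and suppose that the image of $c\in\SL(2,\Omega)$ is not in $\PGL(2,r)$. Then the trace takes at least $(r^2-1)/2$ values on $\SL(2,r)c$.
\end{lemma}

\begin{proof}
The entries of $c$ span an $\F_r$-space of dimension at least $2$. So the $\F_r$-linear map $x\mapsto\tr(xc)$ on $M_2(\F_r)$ has rank at least $2$, and each fibre lies in an affine plane. The polynomial $\det-1$ does not vanish identically on any affine plane, because $M_2$ has no two-dimensional space of nilpotent matrices. Hence each fibre contains at most $2r$ of the $r(r^2-1)$ elements of $\SL(2,r)$.
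\end{proof}

\begin{lemma}\label{nosub}
No pair group is a subfield group.
\end{lemma}

\begin{proof}
Otherwise choose such a group $H=\langle a,b\rangle$ with $r$ maximal, and conjugate so that $\PSL(2,r)\le H\le\PGL(2,r)$. By Lemma~\ref{esc2}, a basic element $g$ has order at most $5$ or lies in a subfield group over some $\F_{r'}$ with $r'\le r$. So $\tr(g)^2/\det g$ belongs to
\[
\Theta=\bigcup_{r'\le r}\F_{r'}\ \cup\ \{x:x^2-3x+1=0\}.
\]
We have $|\Theta|=5$ if $r=5$, $|\Theta|\le p+2$ if $r=p\ge7$, and $|\Theta|<3r/2$ if $r\ge p^2$. In all cases $2|\Theta|<(r^2-1)/2$. If $c$ is a remaining entry, all elements of $Hc$ are basic, so $c\in\PGL(2,r)$ by Lemma~\ref{traces}.

As $H\neq G$, it follows that $H=\PSL(2,r)$ and $G=\PGL(2,r)$. Some remaining entry $c$ then satisfies $Hc=G\setminus H$. By spread there is $z$ with $\langle a,z\rangle=G$. It lies in $Hc$, so it is a partner of $a$, a contradiction.
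\end{proof}

\subsection{Step 3: Eliminating the small groups}
Let $a$ be a basic element of largest order $m$. By Lemmas~\ref{esc2} and~\ref{nosub}, $m\in\{3,4,5\}$. Every non-structural group $\langle a,g\rangle$, with $g$ a partner of $a$, is isomorphic to $A_4$, $S_4$ or $A_5$ according as $m=3$, $4$ or $5$. For $m=4,5$ this is clear. For $m=3$ the group is solvable. It is not $S_4$, since otherwise two of $a,g,ag$ would be transpositions generating it.

Fix such a group $H=\langle a,b\rangle$. The case $m=p=5$ is excluded by Lemma~\ref{nosub}. If $m=p=3$, we may take $H=\PSL(2,3)$. All basic elements then have lifts to $\SL(2,\Omega)$ with trace in $\F_3$, and Lemma~\ref{traces} gives $G\le\PGL(2,3)$, which is absurd. So $p\nmid m$, and we may take $a$ diagonal.

Let $\PGL(2,\Omega)$ act by conjugation on the matrices of trace zero. It preserves the form $(x,y)=\frac12\tr(xy)$, and $a$ fixes the unit vector $v=\mathrm{diag}(1,-1)$. Put $\Delta=\pm Hv$. As $H$ is conjugate to the reduction of the classical rotation group, $\Delta$ is given in suitable orthonormal coordinates by the following table, where $\tau^2=\tau+1$.
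\[
\begin{array}{|c|c|c|c|c|}
\hline
m&\Delta&|\Delta|&\kappa&\sigma\\ \hline
3&(\pm1,\pm1,\pm1)/\sqrt3&8&1/3&8/3\\
4&\text{cyclic shifts of }(\pm1,0,0)&6&0&2\\
5&\text{cyclic shifts of }(0,\pm1,\pm\tau)/\sqrt{\tau+2}&12&1/\sqrt5&4\\ \hline
\end{array}
\]
Here non-proportional vectors of $\Delta$ have inner product $\pm\kappa$, exactly $m$ vectors $w\in\Delta$ satisfy $(v,w)=\kappa$, and $\sum_{w\in\Delta}(w,x)^2=\sigma\,(x,x)$ for all $x$. Put $I=\{\pm1,\pm\kappa\}$.

\begin{lemma}\label{axis}
If $(x,x)=1$ and $(w,x)\in I$ for all $w\in\Delta$, then $x\in\Delta$.
\end{lemma}

\begin{proof}
The number $\sigma-|\Delta|\kappa^2$ equals $16/9$, $2$ or $8/5$, so it is non-zero. Hence $(w,x)=1$ for some $w\in\Delta$. After applying an element of $\pm H$, we may assume that $w=v$.

Then $y=x-v$ is isotropic and orthogonal to $v$, so $ay=\zeta y$ with $\zeta$ of order $m$. Suppose $y\ne0$. Choose $w\in\Delta$ with $t=(w,y)\ne0$. Then $w\neq\pm v$, and we can choose the sign of $w$ so that $(w,v)=\kappa$. The numbers $(w,a^jx)=\kappa+\zeta^jt$, for $0\le j<m$, are $m$ distinct elements of $I\setminus\{\kappa\}$. Therefore $m=3$, and these numbers are $1,-1,-\kappa$. Adding them gives $3\kappa=-\kappa$, which is false.
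\end{proof}

Let $g$ be a partner of $a$. If $\langle a,g\rangle$ is structural, then $g$ is triangular or monomial, and $(v,gv)=\pm1$. Otherwise the table applies to $\langle a,g\rangle$. In both cases $(v,gv)\in I$.

Apply this to all $g\in HcH$, where $c$ is a remaining entry. We get $(w,cw')\in I$ for all $w,w'\in\Delta$, so $c\Delta=\Delta$ by Lemma~\ref{axis}. Thus $G$ permutes $\Delta$. The stabilizer of $v$ is diagonal, so it acts freely on the $m$ vectors $w\in\Delta$ with $(v,w)=\kappa$. Hence $|G|\le m|\Delta|$, which is $24$, $24$ or $60$. As $|G|\ge60$, we obtain $m=5$ and $G=H$. This contradiction proves Theorem~\ref{A}. \qed

\section{Proof of Theorem~\ref{B}}

Fix a component $\CC$ for $G=R(q)$. Traces refer to the representation in (R5).

\subsection{Step 1: Leaving the structural subgroups}
Let $a$ be a basic element whose order is not $1,2,3,6$ or $9$. Let $A$ be the largest subgroup of $\langle a\rangle$ of order prime to $6$, and let $T,N$ be as in (R2). Let $\MM$ be the set of Borel subgroups, involution centralizers and torus normalizers that contain $A$. It consists of $N$, the centralizers of the involutions of $T$, and two Borel subgroups if $|T|=q-1$. So $|\MM|\le4$. All members of $\MM$ are self-normalizing.

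\begin{lemma}\label{escR}
The element $a$ has a partner $b$ such that $\langle a,b\rangle$ is not structural.
\end{lemma}

\begin{proof}
Among the partners $b\notin N$, choose one lying in as few members of $\MM$ as possible, and put $H=\langle a,b\rangle$.

We claim that $[H:H\cap M]\ge5$ whenever $M\in\MM$ does not contain $H$. Otherwise $M$ has $2$, $3$ or $4$ conjugates under $H$. As $|A|$ is prime to $6$, $A$ normalizes each of them, so they all belong to $\MM$. Then $H$ stabilizes the pair of Borel subgroups, or a set of at least two involutions of $T$. By (R2) and (R3) this gives $H\le N$, a contradiction.

Suppose that $H\le M_1\in\MM$, and take a remaining entry $c\notin M_1$. Then $Hc$ is disjoint from $M_1$. By the claim, $Hc$ is not covered by the members of $\MM$ that do not contain $H$, and $N$ is one of these. So some element of $Hc$ contradicts the choice of $b$.
\end{proof}

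\subsection{Step 2: Growing a subfield group}
The next proof refines a device of Evans \cite[Lemma 4.9]{E}, also used in~\cite{Ga}: multiplying $g$ on the left by an element normalizing $A$ does not change $A^g$.

\begin{lemma}
If some basic element $a$ has trace outside $\F_3$, then $G$ is a pair group.
\end{lemma}

\begin{proof}
Elements of order $1,2,3,6$ or $9$ have eigenvalues $\pm1$, so Step 1 applies to $a$. No conjugate of $a$ lies in $R(3)$. Hence the non-structural pair groups $\langle a,b\rangle$ are conjugates of groups $R(r)$ with $r\ge27$. Choose one, $H$, with $r$ maximal. It suffices to show that each remaining entry $c$ lies in $H$.

If $\langle A,A^g\rangle$ is structural, then $M_1^g=M_2$ for some $M_1,M_2\in\MM$. For a given pair $M_1,M_2$, this holds for at most $|H\cap M_1|$ elements $g\in Hc$. The simple group $H$ has order divisible by $3^9$, so it has no proper subgroup of index at most $16$. Therefore there is $g\in Hc$ such that $\langle A,A^g\rangle$ is not structural. Let $S$ be a Sylow $2$-subgroup of $G$ contained in this group, and put $D=N_H(A)$.

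For $n\in D$, the pair group $\langle a,ng\rangle$ contains $\langle A,A^g\rangle$. So it equals $R_S(r')$ for some $r'$ with $27\le r'\le r$. If a value $r'$ occurs, the $n$ with $ng\in R_S(r')$ form a coset of $D\cap R_S(r')$. By (R2) there are at most $6(r'+\sqrt{3r'}+1)$ of them. This number is at most $8r'$ for $r'\ge243$, and is $8r'+6$ for $r'=27$. The sum of the odd powers $r'$ of $3$ with $27\le r'<r$ is $(r-27)/8$. So the values $r'<r$ account for at most $r-21$ elements $n$, whereas $|D|\ge2(r-1)$. Thus $H_1=R_S(r)$ contains more than half of $Dg$, and hence contains both $D$ and $g$.

It remains to prove that $H_1=H$. The order of $N_{H_1}(A)$ is determined by $r$ and $|A|$, so $N_{H_1}(A)=D$. By the conjugacy of tori in $H_1$, we have $H_1=H^x$ for some $x\in N_G(D)$. As $A$ is characteristic in $D$, $x\in N$. Write $D=T_0\langle w\rangle$ with $T_0=T\cap H$. If $|A|$ divides $r-1$, then $N/T$ and $D/T_0$ both have order $2$, and otherwise both have order $6$. So $N=T\langle w\rangle$.

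In the first case $T/T_0$ has odd order and is inverted by $w$. In the second case $t\mapsto[t,w]$ is a bijection both of $T$ and of $T_0$. Either way $w$ has no non-trivial fixed point on $T/T_0$, so $D$ is self-normalizing in $N$. Hence $x\in H$, and $c\in Hg=H$.
\end{proof}

\subsection{Step 3: Traces in the prime field}
Assume now that all basic elements have trace in $\F_3$. We derive a contradiction.

Suppose that some pair group $H$ is not structural. After conjugation, $H$ contains a subgroup $J=2^3{:}7$ of $R(3)$. A faithful $7$-dimensional representation of $J$ in characteristic $3$ is absolutely irreducible, so $J$ spans $M_7(\F_3)$. Let $c$ be a remaining entry and $g\in Hc$. Then $\tr(xg)\in\F_3$ for all $x\in J$, so $g\in\GL(7,3)$. This gives $G=R(3)$, which is absurd.

So all pair groups are structural. By Lemma~\ref{escR}, all basic elements have order $1,2,3,6$ or $9$.

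\begin{lemma}\label{A4}
A pair group $H=\langle x,y\rangle$ that fixes no point is a $2$-group or is isomorphic to $A_4$ or $2\times A_4$.
\end{lemma}

\begin{proof}
Suppose first that $H\le T\rtimes C_6$. By Euclid's algorithm we may assume that $y\in T$, so $y\in O_2(T)$. If $x^2=1$, then $H$ is a $2$-group. Otherwise $x$ has order $3$ or $6$ and fixes a point, so $y\ne1$. Then $O_2(T)$ is a four-group whose involutions are permuted cyclically by $x$, and $H=O_2(T)\langle x\rangle$ is as stated.

Suppose next that $H\le2\times\PSL(2,q)$, with image $\bar H$ in $\PSL(2,q)$. The images of $x,y,xy$ have order at most $3$. So $\bar H$ is solvable, and it is a $2$-group unless $3$ divides its order. In the latter case its Sylow $3$-subgroup is not normal, because $H$ fixes no point. As $q$ is an odd power of $3$, Dickson's theorem leaves only $\bar H\cong A_4$.
\end{proof}

A basic element of order divisible by $3$ fixes exactly one point, and has a partner moving that point. So it lies in a pair group $A_4$ or $2\times A_4$. By (R2) and (R3), it has order $3$ or $6$ and commutes with an involution.

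\begin{lemma}\label{comm}
If $(x,g)$ is a basic pair and $x$ is an involution, then the conjugates of $x$ under $\langle g\rangle$ commute with each other.
\end{lemma}

\begin{proof}
By Lemma~\ref{A4} and (R3), we may assume that $\langle x,g\rangle\le B$. The image of $g$ in the cyclic group $B/U$ has order at most $2$, so one of $g,xg$ lies in $U$. Call it $u$. It is basic, so $u^3=1$, and $u=u_1z$ with $u_1\in C_U(x)$ and $z\in Z(U)$. Now $(xu)^2u=u_1^3z=z$ is basic. By (R1) and the remark above, $z=1$. So $x$ and $g$ commute.
\end{proof}

Since $G$ is not abelian, some basic element has order divisible by $3$. So there is a pair group $H\cong A_4$ or $2\times A_4$. Let $E=[H,H]$, a four-group. By Euclid's algorithm, $H=\langle a,b\rangle$ with $1\ne b\in E$, and $a$ permutes the involutions of $E$ cyclically. In the tuple, $b$ may be replaced by any involution $x\in E$.

Take a remaining entry $c\notin N_G(E)$. By Lemma~\ref{comm}, $x$ commutes with $x^{hc}$ for all $h\in H$. Hence $E$ and $E^c$ commute, and $S=EE^c$ is a Sylow $2$-subgroup.

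Choose $x\in E$ with $y=x^c\notin E$. The pair $(y,a)$ is basic, so $y^a$ commutes with $y$. It also commutes with $E$, so $y^a\in C_G(S)=S$. Thus $a$ normalizes $S$. Next let $x\in E\setminus E^c$. Then $x^{c^2}$ commutes with $x$ by Lemma~\ref{comm}, and it commutes with $E^c$, so it lies in $S$. These elements $x$ generate $E$, so $c$ normalizes $S$ as well.

In $N_G(S)/S\cong7{:}3$, the image of $a$ generates a subgroup of order $3$ that normalizes $E$, and the image of $c$ lies outside it. So $\langle a,c\rangle$ maps onto $7{:}3$. Euclid's algorithm now gives a basic element of order divisible by $7$. This contradiction proves Theorem~\ref{B}. \qed

\section{Proof of Theorem~\ref{C}}

The first three steps prove the following statement. Topological terms refer to the Zariski topology.

\begin{prop}\label{dense}
Let $K$ be an uncountable algebraically closed field and let $k\ge3$. Let $X\subseteq\SL(3,K)^k$ be closed and invariant under Nielsen moves. If some tuple of $X$ generates a dense subgroup, then so do the first two entries of some tuple of $X$.
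\end{prop}

Let $\CC$ be the set of tuples of $X$ that generate a dense subgroup. In Steps 1--3, a pair group means the \emph{closure} $H$ of $\langle a,b\rangle$, and $H^\circ$ is its identity component. Since $X$ is closed, a remaining entry $c$ can still be replaced by any element of $HcH$. We suppose that all pair groups are proper.

\subsection{Step 1: Strongly regular elements}
Call a matrix \emph{strongly regular} if no quotient of two of its three eigenvalues is a root of unity.

\begin{lemma}\label{reg}
No basic element is strongly regular.
\end{lemma}

\begin{proof}
Suppose that $a$ is basic, strongly regular and diagonal. Choose its partner $b$ so that the algebra $R$ spanned by $H^\circ$ has the largest possible dimension. Since $H^\circ$ contains a non-zero power of $a$, $R$ contains the algebra $D$ of diagonal matrices.

Let $c$ be a remaining entry. The $D$-bimodule $RcR$ is spanned by matrix units, and also by the irreducible set $H^\circ cH^\circ$. So $DgD=RcR$ for some $g\in H^\circ cH^\circ$. Let $R'$ be the algebra attached to the pair $(a,g)$. It contains $D$ and is normalized by $g$, so
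\[
R'g=R'gR'\supseteq DgD=RcR\supseteq Rg .
\]
By maximality $R'=R$. Thus $g$, and hence $c$, normalizes $R$. So all entries normalize $R$, and by density $R=M_3(K)$. It follows that $H$ stabilizes a smooth conic, the characteristic is not $2$, and $H^\circ=\SO(3)$.

For $h$ in a dense subset of $H^\circ$, the matrix $hc$ has no zero entry. Then $\langle a,hc\rangle$ is irreducible. It stabilizes no triangle, since $a^6$ would fix the vertices. So it stabilizes a smooth conic, and $\tr(hc)=\omega\tr((hc)^{-1})$ with $\omega^3=1$. As $H^\circ$ is an irreducible variety, a single $\omega$ serves for all $h\in H^\circ$. Let $*$ denote the adjoint with respect to the conic of $H$. Then $\tr(hc)=\omega\tr(h(c^*)^{-1})$ for all $h\in H^\circ$, so $c^*c=\omega$. Hence all entries stabilize this conic, a contradiction.
\end{proof}

\subsection{Step 2: Eigenvalues of infinite order}
For an idempotent matrix $\pi$ of rank one, put $\phi(x)=\tr(\pi x)$ and $\lambda(t)=1+(t-1)\pi$.

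\begin{lemma}\label{period}
Let $g\in\GL(3,K)$, and suppose that no $\lambda(t)g$ with $t\ne0$ is strongly regular. Then
\[
\sum_{j\ge0}\phi(g^j)x^j=\frac1{1-\kappa x^m}\qquad\text{for some }\kappa\ne0\text{ and }m\in\{1,2,3\}.
\]
\end{lemma}

\begin{proof}
The left side is the rational function $F(x)=\phi((1-xg)^{-1})$. It satisfies $F(0)=1$ and $F(\infty)=0$, and has degree $m\le3$. The claim is clear if $m=1$, so let $m\ge2$. We have
\[
\det(1-x\lambda(t)g)=\det(1-xg)\,\bigl(t-(t-1)F(x)\bigr).
\]
So for $t\ne0,1$, the inverse eigenvalues of $\lambda(t)g$ are the $m$ solutions of $F(x)=t/(t-1)$, together with at most one number independent of $t$. Only for countably many $t$ is a solution equal to that number times a root of unity. Hence uncountably many fibres of $F$ contain a multiple point, or two distinct points whose quotient is a root of unity. Therefore $F'=0$, or $F(\zeta x)=F(x)$ for some root of unity $\zeta\ne1$. In both cases $F$ is a rational function of $x^n$ for some $n\ge2$. Then $n=m$, and the claim follows.
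\end{proof}

We call $m$ the \emph{period} of $g$ with respect to $\pi$. If $m=1$, then $\phi(g)$ is an eigenvalue of $g$ and $\phi(g^j)=\phi(g)^j$. If $m>1$, then $\phi(g)=0$, and expanding $F$ at infinity gives $\phi(g^{-1})=0$. Scalar factors play no role in these notions.

\begin{lemma}\label{torus}
If a pair group $H$ contains a maximal torus $T$ of $\SL(3,K)$, then $N_H(T)=T$.
\end{lemma}

\begin{proof}
Take $T$ diagonal, and let $g\in Hc$ for a remaining entry $c$. By Lemma~\ref{reg}, for every invertible diagonal $t$, the matrix $tg$ has a period with respect to each of the three coordinate projections.

(i) \emph{At most one diagonal entry of $g$ is non-zero.} If, say, $g_{11}g_{22}\ne0$, then $t_1g_{11}$ and $t_2g_{22}$ are eigenvalues of $tg$. When they are distinct, the third is $t_3/(g_{11}g_{22})$. So some $tg$ is strongly regular, which is impossible.

(ii) \emph{If $g_{12}g_{23}g_{31}\ne0$, then $g$ is monomial.} Suppose that $g_{11}\ne0$. Then $((tg)^j)_{11}=(t_1g_{11})^j$ for all $t$. For $j=2$ this gives $g_{12}g_{21}=0$, so $g_{21}=0$. For $j=3$ it gives $g_{12}g_{23}g_{31}+g_{13}g_{32}g_{21}=0$, a contradiction. By symmetry, the diagonal of $g$ is zero. Then $((tg)^3)_{ii}=\det(tg)\ne0$, so all periods equal $3$. Hence $((tg)^2)_{ii}=0$ for all $t$ and $i$, which gives $g_{21}=g_{32}=g_{13}=0$. The same argument applies to the other $3$-cycle.

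Suppose that $n\in N_H(T)\setminus T$. If $n$ induces a transposition, the determinant of $g$ or of $ng$ has a non-zero term belonging to an even permutation. So $g$ is monomial by (i) and (ii). If $n$ induces a $3$-cycle, the diagonals of $g,ng,n^2g$ display all nine entries of $g$, up to non-zero factors. So $g$ is monomial by (i). Thus $Hc$ consists of monomial matrices for every $c$, contradicting density.
\end{proof}

\begin{lemma}\label{roots}
All eigenvalues of basic elements are roots of unity.
\end{lemma}

\begin{proof}
Let $a$ be a counterexample. By Lemma~\ref{reg}, there is a rank one idempotent $\pi$ commuting with $a$ such that the closure of $\langle a\rangle$ contains all $\lambda(t)$, $t\neq0$, up to scalars. So every partner $b$ of $a$ has a period with respect to $\pi$.

Suppose that this period exceeds $1$. Then $\pi b\pi=\pi b^{-1}\pi=0$, so $\pi$ and $b\pi b^{-1}$ are orthogonal idempotents. Hence the pair group $H$ of $(a,b)$ contains a maximal torus $T$ commuting with $\pi$. By Lemma~\ref{torus}, $H=H^\circ N_H(T)$ is connected with trivial Weyl group, so it is solvable. Thus $H$ is triangular in a basis of eigenvectors of $T$. Then $\phi(b)$ is a diagonal entry of $b$ and is non-zero, a contradiction. So all partners of $a$ have period $1$, and $\phi$ does not vanish on them.

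Fix a tuple of $\CC$ containing $a$. We claim that $\phi$ is multiplicative on positive words of length at most $3$ in its entries. We use induction on the length. Since $a\pi=\pi a=\phi(a)\pi$, we may assume that the word neither starts nor ends with $a$. Write it as $xw$, with $x$ an entry. If some entry other than $a$ occurs exactly once, then $x\lambda(t)w$ is a partner of $a$, up to a scalar. So
\[
\phi(x\lambda(t)w)=\phi(xw)+(t-1)\phi(x)\phi(w)
\]
is non-zero for all $t\ne0$. As $\phi(x)\phi(w)\ne0$, this forces $\phi(xw)=\phi(x)\phi(w)$. The other words are $x^2$, $x^3$ and $xax$. For them the claim holds because $x$ and $ax$ have period $1$.

Write $\phi(x)=f(xe)$, with $e$ a vector and $f$ a linear form. For each entry $z$, put $e_z=ze-\phi(z)e$ and $f_z=f\circ z-\phi(z)f$. By irreducibility, the span $V$ of the $e_z$ is non-zero, and some $f_z$ is non-zero. As $f_z(e)=0$, the common kernel $W$ of $f$ and all the $f_z$ has dimension at most $1$. The claim gives $V\subseteq W$, and $yV\subseteq W$ for every entry $y$. So $V=W$ is an invariant line, a contradiction.
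\end{proof}

\subsection{Step 3: Eigenvalues of finite order}

\begin{lemma}\label{finirr}
In characteristic zero, some pair group is finite and irreducible.
\end{lemma}

\begin{proof}
Let $H$ be a pair group, $c$ a remaining entry and $g\in Hc$. By Lemma~\ref{roots}, the characteristic polynomial takes countably many values on $H^\circ g$. So it is constant there.

We first show that $H^\circ$ is a torus. Otherwise it contains $\exp(KY)$ for some nilpotent $Y\ne0$. Then $\tr(Y^jg)=\tr(Y^jg^{-1})=0$ for $j=1,2$. Choose a basis in which $Y=E_{13}$ or $Y=E_{12}+E_{23}$. We get $g_{31}=0$ and $g_{21}g_{32}=(g^{-1})_{31}=0$. So each $g\in Hc$ fixes the point $P=\langle e_1\rangle$ or the line $\ell=\langle e_1,e_2\rangle$.

If $H$ fixes neither $P$ nor $\ell$, both stabilizers have index $2$ in $H$. The two points of the orbit $HP$ are then fixed by $H^\circ$. They lie in $\ker Y\subseteq\ell$ and so span $\ell$, which is therefore fixed by $H$, a contradiction. So $H$ fixes one of $P,\ell$. Some remaining entry $c$ moves that one, so all of $Hc$ fixes the other. Thus $H$ fixes both. Now there are remaining entries $c$, moving $P$ and fixing $\ell$, and $c'$, moving $\ell$ and fixing $P$. We may replace $c$ by $cc'$, which moves both. This is a contradiction.

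So all pair groups are completely reducible, and all basic elements are diagonalizable. Suppose that all pair groups are reducible. There are two cases.

\emph{Case (i): some basic element $a$ has distinct eigenvalues.} Take $a$ diagonal. Each partner commutes with one of the coordinate projections $\pi_1,\pi_2,\pi_3$. By density, there are non-diagonal entries $b,c$ commuting with different ones, say with $\pi_3$ and $\pi_1$ respectively. The partner $bc$ commutes with neither $\pi_1$ nor $\pi_3$. Nor does it commute with $\pi_2$, since $(bc)_{21}=b_{21}c_{11}$, and $b_{21}\ne0$ by the complete reducibility of $\langle a,b\rangle$. This is a contradiction.

\emph{Case (ii): no basic element has distinct eigenvalues.} Take non-commuting entries $a,b$. Then $K^3=V_1\oplus V_2$, with $V_2$ an irreducible $\langle a,b\rangle$-module of dimension $2$. Rescale $a$ and $b$ to act trivially on $V_1$. Each of $a,b,ab$ is non-scalar on $V_2$, so it has the eigenvalue $1$ there. Thus $a-1$, $b^{-1}-1$ and their difference all have rank one on $V_2$. So the first two have the same kernel or the same image in $V_2$, contradicting irreducibility.

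Hence some pair group $H$ is irreducible. For $t\in H^\circ$ we have $\tr((t-1)hc)=0$ for all $h\in H$. As $H$ spans $M_3(K)$, we get $t=1$. So $H$ is finite.
\end{proof}

The next lemma combines an extremal norm, as in the theory of the joint spectral radius, with the lexicographic argument behind the independence theorem of Ufnarovskij and Chekanu (see~\cite{BBL}).

\begin{lemma}\label{ultra}
Let $L$ be a non-archimedean local field, and let $g_1,\dots,g_k\in\SL(3,L)$ generate an absolutely irreducible group. If all positive words of length at most $3$ in the $g_i$ have spectral radius $1$, then this group is bounded.
\end{lemma}

\begin{proof}
All words below are positive. Let $\Lambda$ be the spectral radius, $|w|$ the length of $w$, and $\rho=\sup_w\Lambda(w)^{1/|w|}$. The words span $M_3(L)$ and satisfy $|\tr w|\le\rho^{|w|}$. Using the trace form, we get $\|w\|\le C\rho^{|w|}$ for some constant $C$. So
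\[
|x|_*=\sup_w\rho^{-|w|}\|xw\|
\]
(the empty word included) is an ultrametric norm on row vectors, and $|xg_i|_*\le\rho|x|_*$.

Call an infinite word \emph{extremal} for $x\ne0$ if $|xw|_*=\rho^{|w|}|x|_*$ for all its prefixes $w$. For every $n$, some word of length $n$ has operator norm $\rho^n$, since otherwise $\rho$ would be smaller. By compactness, some $x$ has an extremal word. For any such $x$, let $\omega(x)$ be the lexicographically least one. If $\omega(x)=w\omega'$, then $\omega(xw)=\omega'$.

Vectors $x_i$ with distinct words $\omega(x_i)$ are linearly independent. Indeed, after rescaling and omitting terms, a relation reads $\sum x_i=0$. Among the terms of largest norm, let $x_1$ have the least word. For a long prefix $w$ of $\omega(x_1)$ we have $|x_1w|_*>|x_iw|_*$ for all $i\ne1$, which is impossible.

So $\omega(x)$ has at most three distinct shifts, and $\omega(x)=vuuu\cdots$ with $1\le|u|\le3$. Then $\rho^{|u|}\le\Lambda(u)=1$. Thus the semigroup generated by the $g_i$ is bounded. By the Cayley--Hamilton theorem, the group lies in its span over the ring of integers.
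\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
Choose a tuple in $\CC$. In characteristic zero, choose it so that $H=\langle a,b\rangle$ is finite and irreducible. The group $\Gamma$ that it generates is defined over a finitely generated field $F$. Only finitely many roots of unity have degree at most $3$ over $F$, and $\Gamma$ has infinitely many traces. So some element of $\Gamma$ has an eigenvalue $\mu$ of infinite order. By \cite[Lemma 4.1]{T}, $F(\mu)$ embeds in a local field $L$ so that $|\mu|\ne1$. Hence $\Gamma$ is unbounded in $\SL(3,L)$.

A positive word of length at most $3$ in the entries is a power of an entry, or contains some entry exactly once. So it is a power of a basic element. By Lemmas~\ref{roots} and~\ref{ultra}, $L$ is archimedean, and we may take $L=\mathbb C$. Choose a positive definite Hermitian form invariant under $H$, with adjoint $*$. For a remaining entry $c$ and $h\in H$, Lemma~\ref{roots} gives
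\[
\tr(c^{-1}h^{-1})=\overline{\tr(hc)}=\tr(c^*h^{-1}).
\]
As $H$ spans $M_3(\mathbb C)$, we get $c^*=c^{-1}$. So $\Gamma$ is unitary, a contradiction.
\end{proof}

\subsection{Step 4: Returning to the finite groups}
Let $G=\PSL(3,q)$ or $\PSU(3,q)$, regarded as a subgroup of $\PGL(3,\Omega)$. By~\cite{AG}, $\tilde\Gamma_k(G)$ is connected for all $q$ once $k$ exceeds an absolute constant. So it suffices to prove Theorem~\ref{C} for each fixed $k\ge3$.

\begin{corr}\label{large}
Fix $M$. If $q$ is large enough, then every component of $\tilde\Gamma_k(G)$ has a non-structural pair group of order greater than $M$.
\end{corr}

\begin{proof}
Otherwise take a sequence of counterexamples with $q\to\infty$, and lift a tuple from each of them to $\SL(3,\Omega)$. A non-principal ultraproduct gives a tuple in $\SL(3,K)$, with $K$ uncountable and algebraically closed. By \L o\'s's theorem, this tuple generates an infinite non-structural group, which is therefore dense. It also lies in the closed invariant set of tuples all of whose Nielsen transforms start with a pair in $Z_M$. This contradicts Proposition~\ref{dense}.
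\end{proof}

Fix a component, and let $H=\langle a,b\rangle$ be a subfield pair group of maximal level $r$. By Corollary~\ref{large} it exists for large $q$, and $r\to\infty$ as $q\to\infty$. After conjugation, $H$ contains $H_0=\PSL(3,r)$ or $\PSU(3,r)$, and is fixed pointwise by the corresponding Frobenius map $\sigma$. The function $\psi(x)=\tr(x)\tr(x^{-1})$ is well defined on $\PGL(3,\Omega)$ and satisfies $\psi(\sigma x)=\psi(x)^r$. In particular, on a subfield group of level $r'$ it takes values in $\F_{r'}$.

\begin{lemma}
If $r$ is large enough, then $\sigma(c)=c$ for every remaining entry $c$.
\end{lemma}

\begin{proof}
The transvection subgroups of $\SL(3,r)$ or $\SU(3,r)$ have the form $1+\F_rY$, and the matrices $Y$ span $\mathfrak{sl}_3(\Omega)$. Choose a basis $Y_1,\dots,Y_8$ among them and put $u(t)=\prod_i(1+t_iY_i)$. The map $u\colon\Omega^8\to\SL(3,\Omega)$ is dominant, and $u(t)$ represents an element of $H_0$ when $t\in\F_r^8$. So $f(t)=\psi(u(t)c)$ is a non-constant polynomial of degree at most $16$. Recall that a non-zero polynomial of degree $d$ vanishes on a proportion at most $d/r$ of $\F_r^8$.

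Lift $a,b,c$ to $\SL(3,\Omega)$. Since $(a,b)\notin Z_{M_0}$, one of the polynomials defining $Z_{M_0}$ does not vanish identically on the pairs $(a,u(t)c)$. Its degree in $t$ is bounded by an absolute constant. So for all but a proportion $O(1/r)$ of the $t\in\F_r^8$, the pair group $\langle a,u(t)c\rangle$ is a subfield group of some level $r'\le r$, and $f(t)\in\F_{r'}$.

Fix a power $r'<r$ of $p$. The equation $f(t)^{r'}=f(t)$ holds for a proportion at most $16r'/r$ of the $t\in\F_r^8$. Substitute $t_i=y_i^{r/r'}$, which is a bijection of $\F_r^8$. The equation becomes
\[
f^{(r')}(y)=f\bigl(y_1^{r/r'},\dots,y_8^{r/r'}\bigr),
\]
where $f^{(r')}$ is obtained by raising the coefficients of $f$ to the power $r'$. The two sides have different degrees, both at most $16r/r'$. So the proportion is also at most $16/r'$. Summing the smaller of the two bounds over all $r'<r$ gives $O(r^{-1/2})$.

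Hence for all but a proportion $O(r^{-1/2})$ of the $t\in\F_r^8$ we have $f(t)\in\F_r$, that is,
\[
\psi(u(t)c)=\psi(u(t)\sigma(c)).
\]
Both sides have degree at most $16$, so for large $r$ this is a polynomial identity. By dominance, $\delta=c^{-1}\sigma(c)$ satisfies $\psi(x\delta)=\psi(x)$ for all $x$. The elements $\delta$ with this property form a proper normal subgroup of the simple group $\PGL(3,\Omega)$. So $\delta=1$.
\end{proof}

Thus $G$ is contained in $\PGL(3,r)$ or $\PGU(3,r)$ respectively. As $G$ is perfect, $G\le H_0\le H$. So $G$ is a pair group, and Theorem~\ref{C} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AG} N. Avni and S. Garion, \emph{Connectivity of the product replacement graph of simple groups of bounded Lie rank}, J. Algebra 320 (2008).

\bibitem{BBL} A. Ya. Belov, V. V. Borisenko and V. N. Latyshev, \emph{Monomial algebras}, J. Math. Sci. 87 (1997).

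\bibitem{BGK} T. Breuer, R. M. Guralnick and W. M. Kantor, \emph{Probabilistic generation of finite simple groups, II}, J. Algebra 320 (2008).

\bibitem{BPSV} S. Busch, M. Pengitore, J. Schillewaert and H. Van Maldeghem, \emph{On Wiegold's conjecture for the small Ree groups}, preprint.

\bibitem{CDM} S. Cantat, C. Dupont and F. Martin-Baillon, \emph{Rigidity of the dynamics of $\mathrm{Aut}(F_n)$ on representations into a compact group}, arXiv:2603.09456.

\bibitem{CLMNO} F. Celler, C. R. Leedham-Green, S. H. Murray, A. C. Niemeyer and E. A. O'Brien, \emph{Generating random elements of a finite group}, Comm. Algebra 23 (1995).

\bibitem{CV} T. Cohen and I. Vigdorovich, \emph{On the maximal size of irredundant generating sets in Lie groups and algebraic groups}, arXiv:2603.09640.

\bibitem{D} L. E. Dickson, \emph{Linear groups with an exposition of the Galois field theory}, Teubner, 1901.

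\bibitem{Du} M. J. Dunwoody, \emph{Nielsen transformations}, in: Computational Problems in Abstract Algebra, Pergamon, 1970.

\bibitem{E} M. J. Evans, \emph{$T$-systems of certain finite simple groups}, Math. Proc. Cambridge Philos. Soc. 113 (1993).

\bibitem{Ga} S. Garion, \emph{Connectivity of the product replacement algorithm graph of $\PSL(2,q)$}, J. Group Theory 11 (2008); arXiv:0712.1357.

\bibitem{GS} S. Garion and A. Shalev, \emph{Commutator maps, measure preservation, and $T$-systems}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Gi} R. Gilman, \emph{Finite quotients of the automorphism group of a free group}, Canad. J. Math. 29 (1977).

\bibitem{Han} L. Hanany, \emph{Representations of $\mathrm{Aut}(F_n)$ and the baby Wiegold conjecture}, arXiv:2612.18979.

\bibitem{Har} R. W. Hartley, \emph{Determination of the ternary collineation groups whose coefficients lie in the $GF(2^n)$}, Ann. of Math. 27 (1925).

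\bibitem{K} P. B. Kleidman, \emph{The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups}, J. Algebra 117 (1988).

\bibitem{MW} D. McCullough and M. Wanderley, \emph{Free actions on handlebodies}, J. Pure Appl. Algebra 181 (2003).

\bibitem{Mi} H. H. Mitchell, \emph{Determination of the ordinary and modular ternary linear groups}, Trans. Amer. Math. Soc. 12 (1911).

\bibitem{X} \emph{Nielsen orbits and invariant measures in compact Lie groups}, preprint, arXiv:2612.18938.

\bibitem{P} I. Pak, \emph{What do we know about the product replacement algorithm?}, in: Groups and Computation III, de Gruyter, 2001.

\bibitem{T} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).

\bibitem{W} H. N. Ward, \emph{On Ree's series of simple groups}, Trans. Amer. Math. Soc. 121 (1966).

\end{thebibliography}

\end{document}
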